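\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\EE{\mathbb{E}}
\def\dbf{\mathbf{d}}
\def\cbf{\mathbf{c}}
\def\Hn{\mathsf{H}}
\def\RGW{R^*_{GW\text{-}MR}}
\def\Gl{G_{\rm lin}}
\def\Pl{\Phi_{\rm lin}}

\begin{document}
\title{Caching Arbitrarily Correlated Sources: The Approximate Rate-Memory Trade-Off and the Price of Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a cache-aided broadcast network with $K$ receivers and $N$ files drawn from an arbitrary discrete memoryless source with alphabets of size at most $q$. For all $N$, $K$ and cache sizes, we determine the optimal rate $R^*$ within a factor $O(\log(4+qK/R^*))$ by a convex program that involves only the joint entropies of the files. For linear sources, which include libraries of overlapping independent subfiles, we determine it within an absolute constant. Both results hold for the peak rate and for the average rate under any file popularity, and the converse allows arbitrary placement and delivery. The upper bounds are attained by two-step schemes, in which Gray-Wyner compression is followed by correlation-unaware caching. We then show that this separation is not order-optimal in general. For an explicit family of sources, a joint scheme built from private information retrieval outperforms every two-step scheme by a factor $(\log q)^{1-o(1)}$, which matches the general guarantee up to the $o(1)$ in the exponent.
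\end{abstract}

\section{Introduction}
Receiver caches allow a single coded transmission to serve many different requests \cite{mn14,mn15}. When the files are independent, the resulting rate-memory trade-off is well understood up to constant factors. This holds for equal sizes and popularities \cite{mn14,yu19}, for arbitrary popularities \cite{zlw18}, and for distinct sizes, where a gap of order $\log K$ \cite{zlww15} was later reduced to a constant \cite{zlw19}. Much less is known when the files are correlated, as are successive versions of a document or recordings of the same event.

The work in \cite{timo} treats correlated files with one cache. In \cite{itw16}, some files are selected as references and the others are compressed against them. Hassanzadeh, Tulino, Llorca and Erkip \cite{htle} formulate the problem for an arbitrary source and propose a two-step architecture: compress the library with a Gray-Wyner code \cite{gw}, then cache and deliver the descriptions as if they were independent. They prove optimality in certain memory regimes, and additive gaps elsewhere, for two files with $K$ receivers and for three files with two receivers. The model of \cite{yg} allows any number of files, made of independent subfiles whose size depends only on how many files share them. When all subfiles are shared by equally many files, the scheme of \cite{wan} is within a factor of two of the best scheme with uncoded placement.

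Two questions from \cite{htle} remain. What is the trade-off for a general library? How much is lost by separating compression from caching? An apparent obstacle is that the $N$-file Gray-Wyner region has $2^N-1$ dimensions and is unknown. We answer the first question approximately and the second almost sharply, without computing that region. The contributions are the following.
\begin{itemize}
\item We prove a lower bound for every source, every $N$, $K$ and $M$, and both rate criteria (Theorem~\ref{thm:lb}). It can exceed the cut-set bound by an unbounded factor.
\item We construct a layered two-step scheme (Theorem~\ref{thm:ub}). Its Gray-Wyner code is itself a coded caching scheme, in which the files play the role of the receivers.
\item The two bounds are within a logarithmic factor for all sources, and within a constant for linear sources (Theorem~\ref{thm:gap}). Neither factor depends on $N$. In particular, the multiple-request problem of \cite{htle} is solved within a constant for all $N$ and $K$.
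\item We exhibit sources for which every two-step scheme loses almost the whole logarithmic factor (Theorem~\ref{thm:sep}). Joint compression and caching therefore has an unbounded advantage.
\end{itemize}

Sec.~\ref{sec:model} gives the model and Sec.~\ref{sec:two} the two-step schemes. Sec.~\ref{sec:bounds} presents the bounds, which are compared in Sec.~\ref{sec:opt} and illustrated in Sec.~\ref{sec:ill}. Sec.~\ref{sec:end} concludes, and the longer proofs are in the appendices.

\section{Network Model and Problem Formulation}\label{sec:model}
Logarithms are to base two and $[N]=\{1,\dots,N\}$. Let $X=(X_1,\dots,X_N)$ have an arbitrary joint distribution, with each $X_i$ taking at most $q\ge2$ values, and write $X_S=(X_i)_{i\in S}$. The library $X^F$ consists of $F$ independent copies of $X$, and file $i$ is $X_i^F$. A sender holding the library is connected to $K$ receivers by an error-free broadcast link. A scheme has three components.
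\begin{itemize}
\item \textbf{Cache encoder:} Before the demands are known, receiver $k$ stores a function $Z_k$ of $X^F$ of at most $MF$ bits.
\item \textbf{Multicast encoder:} Given the demand $\dbf=(d_1,\dots,d_K)\in[N]^K$, the sender broadcasts a binary string $Y_\dbf$, which is a function of $X^F$ with expected length $FR_\dbf$.
\item \textbf{Multicast decoders:} Receiver $k$ estimates $X^F_{d_k}$ from $(\dbf,Y_\dbf,Z_k)$.
\end{itemize}
We treat two criteria together. Under the \emph{peak} criterion, $\langle f\rangle$ denotes $\max_\dbf f(\dbf)$. Under the \emph{average} criterion, it denotes $\EE f(\dbf)$, where the $d_k$ are i.i.d. with an arbitrary positive distribution $(p_1,\dots,p_N)$. Statements apply to both criteria unless one is named.

\begin{definition}
A pair $(R,M)$ is \emph{achievable} if there are schemes with $F\to\infty$ whose error probability vanishes for every demand and for which $\limsup\langle R_\dbf\rangle\le R$. The optimal rate $R^*(M)$ is the least $R$ such that $(R,M)$ is in the closure of the achievable pairs.
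\end{definition}

\begin{definition}
A source is \emph{linear} if $X_i=\phi_i(\Xi)$, where $\Xi$ is uniform on a finite abelian group $\Gamma$ and the $\phi_i$ are homomorphisms. After factoring out $\bigcap_i\ker\phi_i$, we identify $\Xi$ with $X$.
\end{definition}

\section{Two-Step Schemes Based on the Gray-Wyner Network}\label{sec:two}
A Gray-Wyner code maps $X^F$ to descriptions $W_S$ of rates $\rho_S$, one for each nonempty $S\subseteq[N]$, so that decoder $i$ recovers $X_i^F$ from $(W_S)_{S\ni i}$ with vanishing error probability. Let $\mathfrak S_{GW}$ be the closure of the set of rate-tuples $\varrho=(\rho_S)$ of such codes.

In the \emph{multiple-request} (MR) problem, the $W_S$ are independent uniform strings of $F\rho_S$ bits, and a request for file $i$ is a request for all $W_S$ with $S\ni i$. Let $R^*_{MR}(M,\varrho)$ be its optimal rate.

\begin{definition}[\cite{htle}]
The rate of the best two-step (GW-MR) scheme is
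\[
\RGW(M)=\inf\{R^*_{MR}(M,\varrho):\varrho\in\mathfrak S_{GW}\}.
\]
\end{definition}
Adding random masks, fixed in advance, makes any descriptions independent and uniform. Hence $R^*(M)\le\RGW(M)$.

All our schemes use the construction of Maddah-Ali and Niesen \cite{mn15}. We state it for abstract parties, because the parties will in turn be files, receivers and demand vectors.

\begin{lemma}\label{lem:mn}
Let $\mathcal P$ be a finite set of parties and let $\mu\in(0,1]$ be rational. Partition $L$ blocks into classes indexed by the sets $S\subseteq\mathcal P$, of sizes $L\mu^{|S|}(1-\mu)^{|\mathcal P|-|S|}$, where $L$ makes these sizes integers. Party $k$ \emph{owns} the $\mu L$ blocks in the classes $S\ni k$. Given an $a$-bit string $c_k(b)$ for each party $k$ and block $b$, let $c_k[S]$ be the concatenation over class $S$, and form the \emph{parities}
\[
P_T=\bigoplus_{k\in T}c_k[T\setminus\{k\}],\qquad\emptyset\ne T\subseteq\mathcal P .
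\]
\begin{itemize}
\item[(i)] The parities have total length at most $La(1-\mu)/\mu$. Those with $T\ni k$ have total length $La(1-\mu)$.
\item[(ii)] Each $c_k(b)$ equals $\alpha\oplus\beta$, where $\beta$ is read from the parities with $T\ni k$, and $\alpha$ is computed from the strings of all parties on the blocks that $k$ owns.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Class $T\setminus\{k\}$ is $(1-\mu)/\mu$ times as large as class $T$, and summing over $T$ gives (i). If $k$ owns $b$, take $\beta=0$. Otherwise $b$ lies in a class $S\not\ni k$, and all terms of $P_{S\cup\{k\}}$ other than $c_k[S]$ come from classes that contain $k$.
\end{IEEEproof}

Taking the files as parties shows that the Gray-Wyner network can nearly minimize its total rate and the largest rate seen by a decoder at the same time.

\begin{corollary}\label{cor:gw}
For every source, some $\varrho\in\mathfrak S_{GW}$ satisfies $\sum_S\rho_S\le2H(X)$ and $\sum_{S\ni i}\rho_S\le2\max_jH(X_j)$ for all $i$.
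\end{corollary}
\begin{IEEEproof}
Fix rationals $\lambda>H(X)$ and $a>\max_jH(X_j)$. On each of $L$ long blocks, compress the library at rate $\lambda$, and compute from the result a compressed version $c_i$ of file $i$ at rate $a$. Apply Lemma~\ref{lem:mn} with $\mathcal P=[N]$ and $\mu=a/(a+\lambda)$. Let $W_S$ consist of $P_S$ and the compressed library on class $S$. Decoder $i$ knows the compressed library on the blocks it owns, so it recovers $c_i$ on all blocks. The total rate is at most $\lambda+a(1-\mu)/\mu=2\lambda$, and decoder $i$ reads $\mu\lambda+(1-\mu)a\le2a$. Now let $\lambda$ and $a$ decrease to their limits.
\end{IEEEproof}

\section{Bounds for $N$ Files and $K$ Receivers}\label{sec:bounds}
\subsection{Lower Bound on $R^*(M)$}
For $\delta\in\mathbb R_+^N$, write $\delta(S)=\sum_{i\in S}\delta_i$ and define
\begin{equation}
G(\delta)=\max_{S\subseteq[N]}\{H(X_S)-\delta(S)\}.
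\end{equation}
At least $G(\delta)$ bits must be revealed to reduce the entropy of every file $i$ to $\delta_i$. For a linear source we also use the linear program
\begin{equation}\label{eq:glin}
\Gl(\delta)=\min\big\{\EE\log[\Gamma:B]\ :\ \EE\log|\phi_i(B)|\le\delta_i\text{ for all }i\big\},
\end{equation}
where $B$ ranges over random subgroups of $\Gamma$. Both functions are nonnegative, nonincreasing, convex and piecewise linear.

Let $J=\lfloor\log K\rfloor$. Put $\pi_j=2^{-j-1}$ for $0\le j<J$ and $\pi_J=2^{-J}$, so that $\sum_j\pi_j=1$. For $u\in\mathbb R_+^N$ let $\kappa(u)=\langle\sum_ku_{d_k}\rangle$. This is $K\max_iu_i$ for the peak rate and $K\sum_ip_iu_i$ for the average rate.

\begin{definition}
Let $\Phi(M)$ be the value of the convex program
\begin{equation}\label{eq:phi}
\begin{aligned}
\text{minimize}\quad&x+\sum_{j=0}^J2^j\tau_j+\kappa(u)\\
\text{subject to}\quad&\sum_{j=0}^J\pi_j\big(G(\tau_j\mathbf 1+u)-x\big)^+\le M,\\
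&x\ge0,\quad\tau_0\ge\dots\ge\tau_J\ge0,\quad u\in\mathbb R_+^N .
\end{aligned}
\end{equation}
For a linear source, $\Pl(M)$ is defined in the same way with $\Gl$ in place of $G$.
\end{definition}

Informally, $x$ is multicast to everyone and $u_i$ is sent separately to each receiver that requests file $i$. A description of the library that leaves a further uncertainty $\tau_j$ in each file is cached on a fraction of order $2^{-j}$ of the symbols.

The converse rests on the following lemma: two observations that each nearly determine every file must share much information.

\begin{lemma}\label{lem:ci}
Let $T,T'$ be functions of $X^F$ with $H(X_i^F|T)+H(X_i^F|T')\le F\delta_i$ for all $i$. Then $I(T;T')\ge FG(\delta)$. If the source is linear, then $I(T;T')\ge F\Gl(\delta)$, whether or not $T$ and $T'$ are linear.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:ci}.
\end{IEEEproof}

\begin{theorem}\label{thm:lb}
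For every source and all $N,K,M$, we have $R^*(M)\ge\Phi(M)/8$. For a linear source, $R^*(M)\ge\Pl(M)/8$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lb}.
\end{IEEEproof}

\subsection{A Layered GW-MR Scheme}
We handle two cases together. In the \emph{general case} we use $G$ and the function
\[
\psi(y)=y\log(4+4q/y),\qquad\psi(0)=0.
\]
In the \emph{linear case} we use $\Gl$ and $\psi(y)=y$. In both cases $\psi$ is increasing and concave.

The scheme uses successively finer descriptions $U,V_0,\dots,V_J$ of the library, and an approximation $A_{i,j}$ of file $i$ that can be computed from $V_j$.

\begin{lemma}\label{lem:layers}
Let $\delta^0\ge\dots\ge\delta^J$ be vectors with positive entries. Let $\gamma_j=G(\delta^j)$, or $\gamma_j=\Gl(\delta^j)$ in the linear case. There are a finite random variable $Q$ independent of $X$, functions $U,V_0,\dots,V_J$ of $(X,Q)$, each determined by the next one and $Q$, and functions $A_{i,j}$ of $(V_j,Q)$, such that, with $g=H(U|Q)$,
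\begin{itemize}
\item[(a)] $g\le\gamma_0$ and $H(V_j|Q)\le3\gamma_j-2g$;
\item[(b)] $H(X_i|U,Q)\le\psi(2\delta^0_i)$;
\item[(c)] $H(X_i|A_{i,j},Q)$ and $H(A_{i,j}|X_i,Q)$ are at most $\psi(2\delta_i^j)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:layers}.
\end{IEEEproof}

Layer $j$ takes each file from $A_{i,j-1}$ to $A_{i,j}$. The Gray-Wyner encoder treats each layer as in Corollary~\ref{cor:gw}, and the MR scheme caches a fraction $\pi_j/6$ of the resulting descriptions. By (a), the constant loss in size affects only the excess of $V_j$ over $U$. It can therefore be paid for in rate, with no extra memory.

\begin{theorem}\label{thm:ub}
For every source and all $N,K,M$,
\[
\RGW(M)\le600\,\Phi(M)\log\Big(4+\frac{3qK}{\Phi(M)}\Big),
\]
where the right side is zero if $\Phi(M)=0$. For a linear source, $\RGW(M)\le600\,\Pl(M)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ub}.
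\end{IEEEproof}

\section{Optimality of the GW-MR Scheme}\label{sec:opt}
\subsection{Gap to Optimality for All Sources}
\begin{theorem}\label{thm:gap}
For every source, all $N,K,M$ and both criteria, with the argument $M$ omitted,
\begin{equation}\label{eq:main}
\frac{\Phi}{8}\le R^*\le\RGW\le600\,\Phi\log\Big(4+\frac{3qK}{\Phi}\Big)\le4800\,R^*\log\Big(4+\frac{qK}{R^*}\Big).
\end{equation}
For every linear source, whatever its alphabet,
\begin{equation}
\Pl/8\le R^*\le\RGW\le600\,\Pl\le4800\,R^* .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Combine Theorems~\ref{thm:lb} and \ref{thm:ub}, using that $y\log(4+3qK/y)$ increases with $y$.
\end{IEEEproof}

\begin{corollary}\label{cor:mr}
For every $N$, $K$, $M$ and rational rate-tuple $\varrho$, the rate $R^*_{MR}(M,\varrho)$ lies between $\Pl(M)/8$ and $600\,\Pl(M)$, where
\[
\Gl(\delta)=\min\Big\{\sum_S\rho_Sy_S:\ 0\le y_S\le1,\ \sum_{S\ni i}\rho_S(1-y_S)\le\delta_i\text{ for all }i\Big\}.
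\]
\end{corollary}
\begin{IEEEproof}
By scaling, assume that the rates are integers. The MR library is then a linear source on $\Gamma=\bigoplus_S\mathbb F_2^{\rho_S}$, and we only need to evaluate \eqref{eq:glin}. Given $y$, let $B$ include summand $S$ with probability $1-y_S$. Conversely, given $B$, order the sets $S$ and let $\beta_S$ be the entropy of component $S$ of a uniform element of $B$, conditioned on the earlier components. Then $\sum_S\beta_S=\log|B|$ and $\sum_{S\ni i}\beta_S\le\log|\phi_i(B)|$. Take $\rho_S(1-y_S)=\EE\beta_S$.
\end{IEEEproof}

\begin{remark}
Corollary~\ref{cor:mr} covers the libraries of \cite{yg,wan}. It requires neither symmetric subfile sizes nor uniform popularity, and its converse allows coded placement.
\end{remark}

\subsection{Sources for Which the Logarithm Is Needed}
Let $n\ge32$, $\Lambda=n^2$ and $N=K=n^4$. Let $D=(D_1,\dots,D_\Lambda)$ be a table of uniform $n$-bit records, and let $\Theta_1,\dots,\Theta_N$ be uniform pointers in $[\Lambda]$, with all records and pointers independent. The \emph{pointer source} is
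\[
X_i=(\Theta_i,D_{\Theta_i}),\qquad q=n^22^n .
\]
The table and the pointers are drawn afresh for every source symbol.

\begin{theorem}\label{thm:sep}
Consider the pointer source under the peak criterion. There is $M_n=n^{2+o(1)}$ with $R^*(M_n)\le M_n$, whereas
\begin{equation}\label{eq:sep}
\RGW(M)\ge\min\Big\{\frac{n^3}{10},\frac{n^5}{400M}\Big\}\qquad\text{for }0<M\le\frac{n^3}{10}.
\end{equation}
Consequently,
\[
\frac{\RGW(M_n)}{R^*(M_n)}\ge n^{1-o(1)}=(\log q)^{1-o(1)}=K^{1/4-o(1)} .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sep}.
\end{IEEEproof}

\begin{remark}
For large $n$, \eqref{eq:main} and \eqref{eq:sep} force $R^*(M_n)\ge1$, so the last logarithm in \eqref{eq:main} equals $(1+o(1))n$. It therefore cannot be replaced by any smaller power of itself. By \eqref{eq:sep}, this remains true if the two-step scheme is given any constant multiple of the memory.
\end{remark}

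\section{Illustration of Results}\label{sec:ill}
We use the peak criterion. Then $u$ can be taken constant in \eqref{eq:phi}, so only the values of $G$ or $\Gl$ at multiples of $\mathbf 1$ matter.

\subsection{MDS-Coded Library}
Let the files be the symbols of a uniform codeword of a linear $[N,r]$ MDS code, and measure information in symbols. Taking $B=\Gamma$ with probability $\min\{\tau,1\}$, and $B=0$ otherwise, gives $\Gl(\tau\mathbf 1)\le r(1-\tau)^+$. Equality holds because $|B|\le\prod_{i\le r}|\phi_i(B)|$. Thus $\Pl$ does not depend on $N$, and a two-step scheme serves this library within a constant factor of the rate needed for $r$ independent files. This is so even though, for $r\ge2$, the files are pairwise independent.

\subsection{Tree of Versions}
Let the $N=K=2^L$ files be the root-to-leaf paths of a binary tree, whose nodes at depth $l$ carry independent subfiles of entropy $2^{-l/2}$. Then
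\[
H(X_S)\le\sum_l2^{-l/2}\min\{|S|,2^l\}\le7\sqrt{|S|}.
\]
The cut-set bounds $sM+tR\ge H(X_S)$, with $|S|\le st$, therefore give no more than $49/(4M)$.

For $j\le L/2$, choosing one file through each node at depth $2j$ shows that $G(\tau\mathbf 1)+4^j\tau\ge2^j$. Summing with the weights $\pi_j$ in \eqref{eq:phi} yields $M+2\Phi(M)\ge L/4$. At $M=L/8$, Theorem~\ref{thm:lb} gives $R^*\ge L/128$, while the cut-set bounds give at most $98/L$.

\section{Concluding Remarks}\label{sec:end}
The joint entropies of a correlated library determine its rate-memory trade-off up to a logarithmic factor, and for linear sources a linear program determines it up to a constant. Separating compression from caching is order-optimal for linear sources. In general it costs at most a logarithmic factor, and almost all of that factor can be incurred.

We have not optimized the constants. We also do not know whether $R^*$ itself is within a constant of a single-letter expression for every source. Theorem~\ref{thm:sep} shows that a scheme attaining such an expression could not be a GW-MR scheme.

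\appendices
\section{Proof of Lemma~\ref{lem:ci}}\label{app:ci}
For every random variable $\xi$,
\begin{equation}\label{eq:ci}
I(T;T')\ge I(\xi;T')-H(\xi|T)=H(\xi)-H(\xi|T)-H(\xi|T').
\end{equation}
Taking $\xi=X_S^F$ proves the first claim. For the second, fix $w\in\mathbb R_+^N$ and put $f(B)=\sum_iw_i\log|\phi_i(B)|$.

\subsection*{I) An entropy inequality on groups}
Suppose that $f(B)\ge\theta\log|B|$ for all subgroups $B$ of a finite abelian group, where $\theta\ge0$. Then every random sequence $\Xi^F$ in that group and every side information $C$ satisfy
\begin{equation}\label{eq:bl}
\theta H(\Xi^F|C)\le\sum_iw_iH\big(\phi_i(\Xi^F)\,\big|\,C\big),
\end{equation}
where $\phi_i$ acts on each symbol. This is a discrete Brascamp-Lieb inequality (see \cite{christ}). We include a proof by the doubling argument of \cite{gn}.

Let $\Delta^*$ be the maximum of $\Delta(\Xi)=\theta H(\Xi)-\sum_iw_iH(\phi_i\Xi)$ over all distributions on the group. If $\Xi$ and $\Xi'$ are independent maximizers and $\Sigma=\Xi+\Xi'$, then
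\begin{align*}
2\Delta^*&=\Delta(\Sigma)+\theta H(\Xi|\Sigma)-\sum_iw_iH(\phi_i\Xi|\phi_i\Sigma)\\
&\le\Delta(\Sigma)+\theta H(\Xi|\Sigma)-\sum_iw_iH(\phi_i\Xi|\Sigma)\le\Delta(\Sigma)+\Delta^* .
\end{align*}
So $\Sigma$ is a maximizer. Translate a maximizer so that its support contains $0$. Sums of its independent copies converge to the uniform distribution on a subgroup, whence $\Delta^*\le0$. Applying this to each symbol, conditioned on $C$ and the earlier symbols, and summing gives \eqref{eq:bl}.

\subsection*{II) A chain of subgroups}
We use a filtration of Harder-Narasimhan type. Start from $B_0=0$. Let $B_l\supsetneq B_{l-1}$ minimize
\[
\theta_l=\frac{f(B_l)-f(B_{l-1})}{\log[B_l:B_{l-1}]},
\]
and stop at $B_m=\Gamma$. Since $B_{l+1}$ was a candidate at step $l$, we have $0\le\theta_1\le\dots\le\theta_m$.

Let $\xi_l$ be $X^F$ modulo $B_l$, and let $\xi_{i,l}$ be $X_i^F$ modulo $\phi_i(B_l)$. The latter is a function of the former, and both are constant for $l=m$. Given $\xi_l$, the variable $\xi_{l-1}$ is a known translate of a sequence in $B_l/B_{l-1}$. By minimality of $\theta_l$, inequality \eqref{eq:bl} holds with $\theta=\theta_l$ for this group and its induced maps onto $\phi_i(B_l)/\phi_i(B_{l-1})$. Therefore
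\begin{equation}\label{eq:graded}
\sum_iw_iH(X_i^F|T)\ge\sum_{l=1}^m\sum_iw_iH(\xi_{i,l-1}|\xi_l,T)\ge\sum_{l=1}^m\theta_lH(\xi_{l-1}|\xi_l,T).
\end{equation}

Put $\bar\theta_0=0$, $\bar\theta_l=\min\{\theta_l,1\}$ and $\omega_l=\bar\theta_{l+1}-\bar\theta_l$ for $0\le l<m$. These weights are nonnegative and sum to at most one. By the chain rule and \eqref{eq:graded},
\[
\sum_l\omega_lH(\xi_l|T)=\sum_l\bar\theta_lH(\xi_{l-1}|\xi_l,T)\le\sum_iw_iH(X_i^F|T),
\]
and likewise for $T'$. Let $B^\circ$ be the last $B_l$ with $\theta_l\le1$, or $B_0$ if there is none. Then
\[
\frac1F\sum_l\omega_lH(\xi_l)=\sum_l\bar\theta_l\log[B_l:B_{l-1}]=f(B^\circ)+\log[\Gamma:B^\circ].
\]
Summing \eqref{eq:ci} for $\xi=\xi_l$ with the weights $\omega_l$ now gives
\[
\frac1FI(T;T')\ge\min_B\{\log[\Gamma:B]+f(B)\}-\sum_iw_i\delta_i .
\]
By linear programming duality, the supremum of the right side over $w$ is $\Gl(\delta)$.

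\section{Proof of Theorem~\ref{thm:lb}}\label{app:lb}
We give the proof for $G$; the proof for $\Gl$ is identical. The value of \eqref{eq:phi} is lower semicontinuous in $M$, so it suffices to consider an achievable pair $(R,M)$.

As in \cite{tian}, run the $K!$ receiver relabelings of each scheme on independent parts of the library. This does not increase the rate, and it makes all entropies invariant under relabeling. Pass to a subsequence along which $H(\cdot)/F$ converges for every collection of files, caches and messages, and denote the limit by $\Hn$. Put $r_\dbf=\Hn(Y_\dbf)$. A binary string of mean length $\ell$ has entropy at most $\ell+\log(e(1+\ell))$, so $\langle r_\dbf\rangle\le R$. By Fano's inequality, $\Hn(X_{d_k}|Y_\dbf,Z_k)=0$.

For a list of files $i_1,i_2,\dots$, let
\[
T_s=(Z_1,\dots,Z_s,X_{i_1},\dots,X_{i_{s-1}}).
\]
If $\dbf=(i_1,\dots,i_K)$, then $\Hn(Y_\dbf|T_s)=\Hn(X_{i_s}|T_s)+\Hn(Y_\dbf|T_s,X_{i_s})$. Iterating gives the chain inequality used in \cite{wlg,yu19},
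\begin{equation}\label{eq:chain}
\sum_{s=1}^K\Hn(X_{i_s}|T_s)\le r_\dbf .
\end{equation}
By symmetry, it holds whenever $(i_1,\dots,i_K)$ is a rearrangement of $\dbf$.

\subsection*{I) Choice of the files}
We claim that there are a list $i_1,\dots,i_{K-1}$, numbers $e_1\ge\dots\ge e_K\ge0$ with sum $E$, and $v\in\mathbb R_+^N$, such that
\begin{equation}\label{eq:sel}
\Hn(X_{i_s}|T_s)=e_s\ \ (s<K),\qquad\Hn(X_i|T_s)\le e_s+v_i\ \ (\text{all }i,s),\qquad6E+2\kappa(v)\le8R .
\end{equation}
For the peak rate, let $i_s$ maximize $\Hn(X_i|T_s)$, let $e_s$ be the maximum, and take $v=0$. Then $E\le R$ by \eqref{eq:chain}.

For the average rate, order any vector $\cbf$ of at most $K$ requests greedily. At step $s$, pick the unused entry with the largest conditional entropy given $T_s$, breaking ties by position. Denote the resulting variables by $T_s(\cbf)$ and the maxima by $e_s(\cbf)$. The maxima are nonincreasing in $s$. If $\cbf$ has $K-1$ entries, put $e_K(\cbf)=0$ and
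\[
v_i(\cbf)=\max_{s\le K}\big(\Hn(X_i|T_s(\cbf))-e_s(\cbf)\big)^+ .
\]
The first two parts of \eqref{eq:sel} then hold.

Let $\dbf_{-k}$ be $\dbf$ without entry $k$, and suppose that the run on $\dbf$ picks entry $k$ at step $s(k)$. The runs on $\dbf$ and $\dbf_{-k}$ agree before that step. So the terms with $s<s(k)$ in $v_{d_k}(\dbf_{-k})$ vanish. The other terms are at most $\Hn(X_{d_k}|T_{s(k)}(\dbf))=e_{s(k)}(\dbf)$. Hence
\[
\sum_kv_{d_k}(\dbf_{-k})\le\sum_se_s(\dbf)\le r_\dbf .
\]
Since $d_k$ is independent of $\dbf_{-k}$, taking expectations gives $\EE\,\kappa(v(\cbf))\le R$, where $\cbf$ consists of $K-1$ i.i.d. requests. Appending one more request to $\cbf$ and using \eqref{eq:chain} gives $\EE\sum_se_s(\cbf)\le R$. Some $\cbf$ therefore satisfies the last part of \eqref{eq:sel}.

\subsection*{II) A feasible point of \eqref{eq:phi}}
Set $x=2E$, $\tau_j=2e_{2^j}$ and $u=2v$. By monotonicity, $\sum_j2^je_{2^j}\le2E$. So the objective is at most $6E+2\kappa(v)\le8R$.

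Let $h(s)=\Hn(Z_1,\dots,Z_s)$. By \eqref{eq:sel}, $\Hn(T_s)\le h(s)+E$. Define the nonnegative numbers
\[
\sigma_j=2h(2^j)-h(2^{j+1})\quad(j<J),\qquad\sigma_J=h(2^J).
\]
Let $s=2^j$. If $j<J$, form $T_s'$ from $T_s$ by replacing its caches with $Z_{s+1},\dots,Z_{2s}$. If $j=J$, let $T'_s=T_s$. In both cases,
\[
\Hn(T_s)+\Hn(T'_s)-\Hn(T_s,T'_s)\le\sigma_j+x .
\]
By symmetry and \eqref{eq:sel}, $\Hn(X_i|T_s)+\Hn(X_i|T'_s)\le\tau_j+u_i$. Lemma~\ref{lem:ci} and the continuity of $G$ give $G(\tau_j\mathbf 1+u)\le\sigma_j+x$. The memory constraint follows because the sum telescopes:
\[
\sum_{j=0}^J\pi_j\sigma_j=\sum_{j<J}\Big(\frac{h(2^j)}{2^j}-\frac{h(2^{j+1})}{2^{j+1}}\Big)+\frac{h(2^J)}{2^J}=h(1)\le M .
\]
Thus $\Phi(M)\le8R$.

\section{Proof of Lemma~\ref{lem:layers}}\label{app:layers}
Note that $\gamma_0\le\dots\le\gamma_J$. Both constructions use sets of reference files, in the spirit of \cite{itw16}.

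\subsection*{I) General case}
Start from $S=\emptyset$. While the largest ratio $H(X_i|X_S)/(2\delta_i^0)$ exceeds one, add to $S$ a file that attains it. Let $S_0$ be the final set, and let $\theta_1\ge\theta_2\ge\dots>1$ be the successive ratios. For $j\ge1$, extend $S_{j-1}$ to $S_j$ by adding, as long as possible, a file $i$ whose entropy given the files already chosen exceeds $2\delta_i^j$. Put $V_j=X_{S_j}$, so that $H(X_i|V_j)\le2\delta_i^j$ for all $i$.

Let $\zeta$ be uniform on $(0,1)$ and independent of $X$. Let $Q$ be the number of $m$ with $\theta_m>1/\zeta$, and let $U$ consist of the first $Q$ chosen files. If the $m$th chosen file is $i$, it is included with probability $1-1/\theta_m$, and it then adds entropy $2\delta_i^0\theta_m$. Hence
\[
g=H(X_{S_0})-2\delta^0(S_0)\le\gamma_0 .
\]
Moreover,
\[
H(V_j)-g\ge2\delta^0(S_0)+2\delta^j(S_j\setminus S_0)\ge2\delta^j(S_j)\ge2\big(H(V_j)-\gamma_j\big).
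\]
So $H(V_j)\le2\gamma_j-g\le3\gamma_j-2g$, which proves (a).

After $Q$ steps all ratios are at most $1/\zeta$. With $y=2\delta_i^0$, we obtain (b) from
\[
H(X_i|U,Q)\le\EE\min\{y/\zeta,\log q\}\le y\Big(1+\ln^+\frac{\log q}{y}\Big)\le\psi(y).
\]

Let $A_{i,j}$ be the most likely value of $X_i$ given $V_j$. Every distribution $P$ satisfies $1-\max P\le-\log\max P\le H(P)$, so the error probability $\eta$ of this estimate is at most $2\delta_i^j$. Fano's inequality bounds both entropies in (c) by $\eta\log(eq/\eta)\le\psi(\eta)\le\psi(2\delta_i^j)$.

\subsection*{II) Linear case}
Let $B_0,\dots,B_J$ be independent random subgroups, with $B_j$ attaining $\Gl(\delta^j)$. Put $Q=(B_0,\dots,B_J)$, and let $\xi_j$ be $X$ modulo $B_j$. Choose $j^*$ to minimize $\EE\log[\Gamma:B_0+B_j]$, and let $U$ be $X$ modulo $B_0+B_{j^*}$. Then $g$ equals this minimum, and $g\le\gamma_0$. Also
\[
H(X_i|U,Q)=\EE\log|\phi_i(B_0)+\phi_i(B_{j^*})|\le2\delta_i^0,
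\]
which is (b). Since $[B_0:B_0\cap B_j]=[B_0+B_j:B_j]$,
\begin{equation}\label{eq:mod}
H(\xi_j|\xi_0,Q)=\gamma_j-\EE\log[\Gamma:B_0+B_j]\le\gamma_j-g .
\end{equation}

Start from $S_{-1}=\emptyset$. Extend $S_{j-1}$ to $S_j$ by adding, as long as possible, a file $i$ whose entropy given $(\xi_0,Q)$ and the files already chosen exceeds $2\delta_i^j$. Put $V_j=(\xi_0,X_{S_j})$ and $h_j=H(X_{S_j}|\xi_0,Q)$. By the construction and \eqref{eq:mod},
\[
2\delta^j(S_j)\le h_j\le H(\xi_j|\xi_0,Q)+\sum_{i\in S_j}H(X_i|\xi_j,Q)\le\gamma_j-g+\delta^j(S_j).
\]
Thus $h_j\le2(\gamma_j-g)$ and $H(V_j|Q)=\gamma_0+h_j\le3\gamma_j-2g$, which proves (a).

Given $Q$, knowing $V_j$ amounts to knowing $X$ modulo $B'_j=B_0\cap\bigcap_{i\in S_j}\ker\phi_i$. Let $A_{i,j}$ be $X_i$ modulo $\phi_i(B_j')$. This is a function of $(V_j,Q)$ and also of $(X_i,Q)$. Finally, $H(X_i|A_{i,j},Q)=H(X_i|V_j,Q)\le2\delta_i^j$, which proves (c).

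\section{Proof of Theorem~\ref{thm:ub}}\label{app:ub}
Take a feasible point of \eqref{eq:phi} with objective value $\varphi$. Increasing all $\tau_j$ slightly preserves feasibility, so assume $\tau_J>0$. Apply Lemma~\ref{lem:layers} with $\delta^j=\tau_j\mathbf 1+u$. Fix $\epsilon>0$, put $\tau_{-1}=\tau_0$ and $A_{i,-1}=U$, and define
\[
m_j=(\gamma_j-x)^+,\qquad m_*=(g-x)^+,\qquad c=3x+m_*+\epsilon,\qquad\lambda_j=3(m_j-m_*).
\]
By (a), we have $\lambda_j\ge0$, $c>H(U|Q)$ and $c+\lambda_j>3\gamma_j-2g\ge H(V_j|Q)$.

Say that file $i$ \emph{uses} layer $j\in\{0,\dots,J\}$ if $u_i\le\tau_{j-1}$. The layers used by a file form an initial segment. For each of them, (b) and (c) give
\[
H(A_{i,j}|A_{i,j-1},Q)\le H(A_{i,j}|X_i,Q)+H(X_i|A_{i,j-1},Q)\le a_j,\qquad a_j=2\psi(4\tau_{j-1}).
\]
Let $j(i)$ be the last layer used by file $i$, or $-1$ if there is none. Either $j(i)=J$ or $u_i>\tau_{j(i)}$. Hence
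\begin{equation}\label{eq:priv}
H(X_i|A_{i,j(i)},Q)\le\psi(2\tau_{j(i)}+2u_i)\le\psi(4\tau_J)+\psi(4u_i).
\end{equation}
Round the $\lambda_j$ slightly down, keeping them ordered, and round $c$, the $a_j$ and the bounds \eqref{eq:priv} slightly up. All rates are then rational and all the entropy bounds are strict. The memory used below does not increase, and the delivery rate changes arbitrarily little.

\subsection*{I) Gray-Wyner step}
Consider a block of $n$ symbols, with an i.i.d. sequence $Q^n$ known to all. Use conditional lossless source codes to encode $U^n$, then $V_0^n$ given $U^n$, then $V_1^n$ given $V_0^n$, and so on, and pad the resulting stream with zeros. With probability tending to one, its first $nc$ bits determine $U^n$, and its first $n(c+\lambda_j)$ bits determine $V_j^n$. Call the first $nc$ bits the \emph{head}, and let $E_j$ be the $n\lambda_j$ bits that follow it.

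From the head and $E_j$, reconstruct $A_{i,j-1}^n$ and $A_{i,j}^n$, and encode the second given the first into a string $C_{i,j}$ of $na_j$ bits. If file $i$ does not use layer $j$, let $C_{i,j}$ be the zero string. Finally, encode $X_i^n$ given $A^n_{i,j(i)}$ into a \emph{private string} at the rate \eqref{eq:priv}. The head, the strings $C_{i,j}$ and the private string determine $X_i^n$ with vanishing error probability. Fix a realization of $Q^n$ for which this holds for all $i$.

Take a suitable number of blocks, independent of $n$. For each layer $j$, apply Lemma~\ref{lem:mn} with the files as parties, the strings $C_{i,j}$, and $\mu=a_j/(a_j+\lambda_j)$. The layer-$j$ part of $W_S$ consists of the parity $P_S$ and the strings $E_j$ of the blocks in class $S$. In addition, put all heads in $W_{[N]}$, and put the private strings of file $i$ in $W_{\{i\}}$.

Decoder $i$ can compute the layer-$j$ strings of all files on the blocks it owns. It therefore recovers $C_{i,j}$ on every block, and then its file. So the rate-tuple of this code is in $\mathfrak S_{GW}$. As in Corollary~\ref{cor:gw}, the layer-$j$ parts have total rate at most $2\lambda_j$, and those read by any one decoder have rate at most $2a_j$.

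\subsection*{II) Multiple-request step}
The following scheme makes no errors for any values of the descriptions.
\begin{itemize}
\item All receivers cache the same part, of rate $m_*$, of the heads. The remainder, of rate $3x+\epsilon$, is multicast.
\item The private strings of the requested files are sent uncoded.
\item Each layer-$j$ part is cut into equally many pieces of equal length, and the $b$th pieces form block $b$. Apply Lemma~\ref{lem:mn} with the receivers as parties and $\mu=\pi_j/6$. The string $c_k(b)$ consists of the pieces that receiver $k$ requests, padded to a common length. Each receiver caches the blocks it owns, and the sender broadcasts the parities. This takes memory at most $\pi_j\lambda_j/3$ and rate at most $12a_j/\pi_j$.
\end{itemize}
The total memory is at most $m_*+\sum_j\pi_j(m_j-m_*)=\sum_j\pi_jm_j\le M$.

Let $\epsilon$ and the rounding tend to zero. Using $1/\pi_j\le2^{j+1}$, $K<2^{J+1}$, and the monotonicity and concavity of $\psi$, we get
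\begin{align*}
\RGW(M)&\le3x+48\sum_{j=0}^J2^j\psi(4\tau_{j-1})+K\psi(4\tau_J)+\Big\langle\sum_k\psi(4u_{d_k})\Big\rangle\\
&\le3x+144\Big[\sum_{j=0}^J2^j\psi(4\tau_j)+K\psi\Big(\frac{4\kappa(u)}K\Big)\Big].
\end{align*}
The weights in the bracket sum to at most $3K$, and $\psi(0)=0$. By Jensen's inequality, the bracket is at most $3K\psi(4\varphi/(3K))$. This equals $4\varphi$ in the linear case and $4\varphi\log(4+3qK/\varphi)$ in the general case. Since $x\le\varphi$, minimizing over feasible points proves the theorem.

\section{Proof of Theorem~\ref{thm:sep}}\label{app:sep}
\subsection*{I) A joint scheme}
We use the following theorem of Grolmusz \cite{grolmusz}, in the form stated in \cite[Sec.~2]{dg}. There are $r=\exp(O(\sqrt{\log\Lambda\log\log\Lambda}))$ and vectors $\mathbf u_s,\mathbf v_s\in\mathbb Z_6^r$, $s\in[\Lambda]$, such that $\mathbf u_s\cdot\mathbf v_s=0$, and $\mathbf u_s\cdot\mathbf v_t\in\{1,3,4\}$ for $s\ne t$. Here $r=n^{o(1)}$.

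The next identity is the two-server retrieval scheme of Dvir and Gopi \cite{dg} over $\mathbb F_3$, with a simplified decoder as in \cite{abl}. For $\mathbf z\in\mathbb F_2^r$, let $\mathrm{Ans}(D,\mathbf z)$ consist of the $n$ vectors
\[
\sum_{s=1}^\Lambda D_s[h]\,(-1)^{\mathbf u_s\cdot\mathbf z}\,(1,\mathbf u_s)\in\mathbb F_3^{r+1},\qquad h\in[n],
\]
where $D_s[h]\in\{0,1\}$ is bit $h$ of record $s$. An answer takes at most $2n(r+1)$ bits.

Suppose that $\alpha\oplus\beta=\mathbf v_t\bmod2$. Add the $h$th vectors of the answers at $\alpha$ and $\beta$, and take the inner product with $(1,-\mathbf v_t)$. In $\mathbb F_3$, the result is
\begin{equation}\label{eq:pir}
\sum_sD_s[h](-1)^{\mathbf u_s\cdot\alpha}\big(1+(-1)^{\mathbf u_s\cdot\mathbf v_t}\big)(1-\mathbf u_s\cdot\mathbf v_t)=\pm2D_t[h].
\end{equation}
Indeed, the product of the last two factors vanishes when $\mathbf u_s\cdot\mathbf v_t\in\{1,3,4\}$. So $t$ and the two answers determine $D_t$.

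The scheme applies Lemma~\ref{lem:mn} three times, each time with the source symbols $f\in[F]$ as blocks. Let $b=\lceil\log\Lambda\rceil$.

\emph{Part 1: pointers.} The parties are the receivers and $\mu=n^{-2}$. The string of receiver $k$ at symbol $f$ is $(t,\mathbf v_t\bmod2)$, where $t=\Theta_{d_k}(f)$. Each receiver caches all $N$ pointers on the symbols it owns, and the parities are broadcast. This takes memory $n^2b$ and rate at most $n^2(b+r)$. Receiver $k$ learns $t$. By Lemma~\ref{lem:mn}(ii), we also have a decomposition
\[
\mathbf v_t\bmod2=\alpha_{k,\dbf}(f)\oplus\beta_{k,\dbf}(f)
\]
with two properties. The broadcast for $\dbf$ reveals $\beta_{k',\dbf}(f)$ for \emph{every receiver} $k'$. The cache of receiver $k$ determines $\alpha_{k,\dbf'}(f)$ for \emph{every demand} $\dbf'$.

\emph{Part 2: answers at $\beta$.} The parties are the receivers, $\mu=1/n$, and the strings are $\mathrm{Ans}(D(f),\beta_{k,\dbf}(f))$. Each receiver caches $D(f)$ on the symbols it owns, and the parities are broadcast. By the first property, a receiver can compute the strings of all parties on the symbols it owns, so it recovers its own strings everywhere. This takes memory $n^2$ and rate at most $2n^2(r+1)$.

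\emph{Part 3: answers at $\alpha$.} Here the cache and the broadcast exchange roles, so that, as in \cite{cfl}, coded cache contents are resolved by uncoded transmissions. The parties are the demand vectors $\dbf'\in[N]^K$ and $\mu=1/n$. One partition into classes is used for all receivers. For receiver $k$, the string of party $\dbf'$ is $\mathrm{Ans}(D(f),\alpha_{k,\dbf'}(f))$. The parities of these strings do not depend on the actual demand, and receiver $k$ caches them all. When $\dbf$ is requested, the sender broadcasts $D(f)$ on the symbols that $\dbf$ owns. By the second property, receiver $k$ can compute the strings of all parties on these symbols. It therefore recovers $\mathrm{Ans}(D(f),\alpha_{k,\dbf}(f))$ for every $f$. This takes memory at most $2n^2(r+1)$ and rate $n^2$.

By \eqref{eq:pir}, every receiver decodes its file without error. Both the memory and the rate are at most $M_n=n^2(b+3r+3)=n^{2+o(1)}$.

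\subsection*{II) Lower bound for two-step schemes}
Suppose that $0<M\le n^3/10$, and that for some $\varrho\in\mathfrak S_{GW}$ the rate $R=R^*_{MR}(M,\varrho)$ is smaller than the right side of \eqref{eq:sep}. We derive a contradiction.

\emph{Step 1: constraints on $\varrho$.} In the MR problem, one cache and one message determine all descriptions of a file. So
\begin{equation}\label{eq:one}
\sum_{S\ni i}\rho_S\le M+R\le n^3/5\qquad\text{for all }i .
\end{equation}
Call $S$ \emph{covered} if it contains a selected file. Starting with no files selected, select a file as long as its uncovered descriptions have total rate above $n/10$. Suppose that $m$ files are selected and that the covered descriptions have total rate $\ell$. Then $\ell\ge mn/10$.

Let $s=\lfloor20R/n\rfloor+1\le K$. Then $s$ caches and $\lceil m/s\rceil$ messages determine all covered descriptions. As these are independent and uniform in the MR problem,
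\[
\ell\le sM+R+mR/s\le sM+R+\ell/2 .
\]
Hence
\[
\ell\le40RM/n+2(M+R)\le n^4/10+2n^3/5<N/8 .
\]

\emph{Step 2: one source symbol.} Take Gray-Wyner codes whose rates approach $\varrho$. Let $C$ be the collection of covered descriptions, and let $C_i$ be those read by decoder $i$. Every file has uncovered rate at most $n/10$. By Fano's inequality, $H(X_i^F|C_i)\le Fn/8$ for large $F$. Since the pointers and the table are independent,
\[
\sum_{i=1}^NI(\Theta_i^F;C,D^F)\le I(\Theta_1^F,\dots,\Theta_N^F;C\,|\,D^F)\le H(C)\le FN/8
\]
for large $F$. Fix $i$ with $I(\Theta_i^F;C_i,D^F)\le F/8$.

Let $f$ be uniform on $[F]$. Write $(\Theta,D)=(\Theta_i(f),D(f))$, and let $U$ consist of $f$, $C_i$, and the values of $\Theta_i$ and of the table before time $f$. The chain rule and \eqref{eq:one} give
\begin{equation}\label{eq:single}
H(\Theta,D_\Theta|U)\le\frac n8,\qquad I(\Theta;U,D)\le\frac18,\qquad I(D;U)\le\frac{H(C_i)}F\le\frac{n^3}5+o(1).
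\end{equation}

\emph{Step 3: $U$ reveals too much of the table.} Let $\mathcal L(U)$ be the set of values of $(\Theta,D_\Theta)$ whose conditional probability given $U$ is at least $2^{-n/2}$. It has at most $2^{n/2}$ elements. By Markov's inequality and \eqref{eq:single}, it contains $(\Theta,D_\Theta)$ with probability at least $3/4$.

Let $\Theta'$ be uniform on $[\Lambda]$ and independent of $(U,D)$. By Pinsker's inequality and \eqref{eq:single}, the laws of $(\Theta,U,D)$ and $(\Theta',U,D)$ are within total variation distance $\sqrt{(\ln2)/16}<1/4$. So $(\Theta',D_{\Theta'})\in\mathcal L(U)$ with probability at least $1/2$. Conditioning on this event gives
\[
H(D|U)\le\sum_{t=1}^\Lambda H(D_t|U)=\Lambda H(D_{\Theta'}|U,\Theta')\le n^2\Big(1+\frac{3n}4\Big).
\]
Thus $I(D;U)\ge n^3/4-n^2$, which exceeds $n^3/5$ for $n\ge32$. This contradicts \eqref{eq:single} for large $F$, and \eqref{eq:sep} follows.

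\begin{thebibliography}{99}
\bibitem{mn14} M. A. Maddah-Ali and U. Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.
\bibitem{mn15} M. A. Maddah-Ali and U. Niesen, ``Decentralized coded caching attains order-optimal memory-rate tradeoff,'' \emph{IEEE/ACM Trans. Netw.}, vol.~23, no.~4, 2015.
\bibitem{yu19} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019.
\bibitem{zlw18} J. Zhang, X. Lin, and X. Wang, ``Coded caching under arbitrary popularity distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~1, 2018.
\bibitem{zlww15} J. Zhang, X. Lin, C.-C. Wang, and X. Wang, ``Coded caching for files with distinct file sizes,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{zlw19} J. Zhang, X. Lin, and C.-C. Wang, ``Closing the gap for coded caching with distinct file sizes,'' in \emph{Proc. IEEE ISIT}, 2019.
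\bibitem{timo} R. Timo, S. Saeedi Bidokhti, M. Wigger, and B. C. Geiger, ``A rate-distortion approach to caching,'' arXiv:1610.07304.
\bibitem{itw16} P. Hassanzadeh, A. Tulino, J. Llorca, and E. Erkip, ``Correlation-aware distributed caching and coded delivery,'' in \emph{Proc. IEEE ITW}, 2016.
\bibitem{htle} P. Hassanzadeh, A. M. Tulino, J. Llorca, and E. Erkip, ``Rate-memory trade-off for caching and delivery of correlated sources,'' arXiv:1806.07333.
\bibitem{gw} R. M. Gray and A. D. Wyner, ``Source coding for a simple network,'' \emph{Bell Syst. Tech. J.}, vol.~53, no.~9, 1974.
\bibitem{yg} Q. Yang and D. G\"und\"uz, ``Centralized coded caching of correlated contents,'' arXiv:1711.03798.
\bibitem{wan} K. Wan, D. Tuninetti, M. Ji, and G. Caire, ``On the fundamental limits of coded caching with correlated files,'' arXiv:1901.05732.
\bibitem{christ} M. Christ, ``The optimal constants in H\"older-Brascamp-Lieb inequalities for discrete commutative groups,'' arXiv preprint, 2013.
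\bibitem{gn} Y. Geng and C. Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.
\bibitem{tian} C. Tian, ``Symmetry, outer bounds, and code constructions: A computer-aided investigation on the fundamental limits of caching,'' \emph{Entropy}, vol.~20, no.~8, 2018.
\bibitem{wlg} C.-Y. Wang, S. H. Lim, and M. Gastpar, ``A new converse bound for coded caching,'' arXiv:1601.05690.
\bibitem{grolmusz} V. Grolmusz, ``Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs,'' \emph{Combinatorica}, vol.~20, no.~1, 2000.
\bibitem{dg} Z. Dvir and S. Gopi, ``2-server PIR with sub-polynomial communication,'' \emph{J. ACM}, vol.~63, no.~4, 2016; arXiv:1407.6692.
\bibitem{abl} B. Alon, A. Beimel, and O. Lasri, ``Simplified PIR and CDS protocols and improved linear secret-sharing schemes,'' Cryptology ePrint Archive, 2024.
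\bibitem{cfl} Z. Chen, P. Fan, and K. B. Letaief, ``Fundamental limits of caching: Improved bounds for users with small buffers,'' \emph{IET Commun.}, vol.~10, no.~17, 2016.
\end{thebibliography}
\end{document}
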